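\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rk}{\mathsf{rk}}

\begin{document}

\title{What the Best Data Structure Misses Is Rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvir, Golovnev and Weinstein proved that a query time lower bound of $T$ for linear data structures with space $(1+\eps)n$ gives a $\mathbf{P^{NP}}$ construction of rectangular matrices with row rigidity $\Omega(T/\log n)$, and of rigid square matrices. We prove their theorem in full by two short arguments that use no outside results. An extremal choice replaces the recursion on inner and outer dimensions, and a union bound replaces the locally decodable codes. The square matrices we get are smaller and have a slightly better trade-off between rank and sparsity. Separately, we show that a variant of the proof constructs rigid square matrices from the same kind of lower bound with no $\mathbf{NP}$ oracle.
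\end{abstract}

\section{Introduction}

A static data structure stores a database of $n$ elements in $s$ memory cells, and answers each of $m$ possible queries by reading at most $T$ of them. In the \emph{linear} (group) model, the database is a vector $x\in\F^n$, the answers are the entries of $Mx$ for a fixed matrix $M\in\F^{m\times n}$, and all computation is linear. Even in this model, the known lower bounds for explicit problems with $m=\poly(n)$ and $s=O(n)$ stop at $T=\Omega(\log n)$ \cite{Sie04,Lar12}. Dvir, Golovnev and Weinstein \cite{DGW19} offered an explanation: going much further would produce rigid matrices. The purpose of this paper is to give a simpler proof of their theorem.

\paragraph{Matrix rigidity.}
Following Valiant \cite{Val77}, a matrix is \emph{$(r,t)$-row rigid} if its rank stays at least $r$ whenever at most $t$ entries of each row are changed. For $m\times n$ matrices and $r=\eps n$, explicit constructions achieve $t=\Omega(\log(m/n))$ \cite{APY09}, and reaching $t=\omega(\log n)$ with polynomially many rows is an open problem (see \cite{Vol26}). For $m\times m$ matrices, the classical explicit bound is $t=\Omega(\frac mr\log\frac mr)$ \cite{Fri93,SSS97}.

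\subsection{Our results}

We reprove the following two statements. Their formal version is \cite[Theorem~7]{DGW19}, all three parts of which are contained in Theorem~\ref{thm:formal} below.\footnote{Statements of \cite{DGW19} are numbered as in the arXiv version.} The constant $\eps>0$ may be arbitrarily small.

\begin{theorem}[Main Theorem of \cite{DGW19}, Informal]\label{thm:informal}
Suppose that every linear data structure for $M\in\F^{m\times n}$ with space $n/(1-\eps)$ needs more than $\log^c n$ probes. Then some $n'$ columns of $M$ form an $(\eps n',d)$-row rigid matrix, where $\eps n'\geq d=\Omega(\log^{c-1}n)$. These columns can be found in polynomial time with an $\mathbf{NP}$ oracle.
\end{theorem}

\begin{theorem}[Square Rigidity, Informal]\label{thm:informalsquare}
If in addition $m=\poly(n)$ and $c>2$, then repeating these columns gives an $m\times m$ matrix that is $\left(r,\Omega(\frac mr\log^{c-2}n)\right)$-row rigid for some $r=o(n)$.
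\end{theorem}

In \cite{DGW19}, the square matrix has order $m^{O(1/\gamma)}$ and the exponent is $c-2-\gamma$, for a constant $\gamma>0$. Thus the query time needed to pass the classical square bound drops from $\log^{3+\delta}n$ to $\omega(\log^3 n)$.

The new proof also leads to a result without the oracle (Theorem~\ref{thm:explicit}). Over any finite field, a data structure lower bound for an explicit $M$ gives an explicit rigid square matrix, and an explicit list of $O(\log n)$ rectangular matrices one of which is rigid. This result is not used in the proof of the main theorem.

\paragraph{Related work.}
The proof in \cite{DGW19} is built on the inner and outer dimensions of Paturi and Pudl\'ak \cite{PP06}. The later account in Ramya's survey \cite{Ram20} takes the same route, and we know of no different proof. Natarajan Ramamoorthy and Rashtchian \cite{NR20} showed that rigidity is equivalent to hardness in the \emph{systematic} linear model. They also gave a short, oracle-free reduction from the general linear model. It yields rigidity $T^2/4n$, so it needs $T\geq2\sqrt n$ and does not imply Theorem~\ref{thm:informal}. For subpolynomial rank, rigid square matrices can now be constructed unconditionally with an $\mathbf{NP}$ oracle \cite{AC19,BHPT20}, which is one reason to want a reduction that does not use the oracle.

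\subsection{Technical Overview}

A linear data structure for $M$ amounts to a matrix $Q$, with sparse rows and few columns, whose columns span those of $M$. We regard \emph{any} such sparse $Q$ as a partial data structure, and measure what it misses by the rank of $M$ modulo $Q$. Suppose we are willing to pay $t$ more probes each time this rank shrinks by a factor of $\eps$. Take a $Q$ that gets as far as possible on these terms, and let $M'$ be a minimal set of columns of $M$ that completes it. If $M'$ were sparse plus low rank, then appending the sparse part to $Q$ would get one step further. So $M'$ is rigid.

The scales $n,\eps n,\eps^2n,\dots$ and the idea of joining sparse matrices into one data structure come from the recursion of \cite{DGW19}. The difference is that we choose $Q$ once and work modulo its columns. There is then no chain of decompositions to compose, and no need to characterize rigidity by inner dimension. That $M'$ is a submatrix, that it is rigid in every basis, and that it can be found from one $\mathbf{NP}$ witness all follow directly.

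\paragraph{Square Matrix Rigidity (Theorem~\ref{thm:informalsquare}).}
To make $M'$ square, we place copies of it side by side. This idea is considered in \cite{DGW19} and set aside, because different copies may need many changes in different rows. That paper therefore first makes $M'$ globally rigid with a locally decodable code. We observe that plain repetition does work. In a sparse modification of the repeated matrix, each row is changed only lightly in most copies. Hence some $\lceil\log m\rceil$ copies contain a lightly changed version of every row. Assembling these rows contradicts the rigidity of $M'$, at the cost of a factor $\lceil\log m\rceil$ in the rank. The choice of copies is the standard random hitting set argument.

\section{Discussion: The Original Proof vs.\ the New Proof}

For rectangular matrices, \cite{DGW19} translates the hypothesis into outer dimension and the conclusion into inner dimension (Lemmas~2 and~3 there). It then proves a decomposition lemma (Lemma~4), applies it recursively, and multiplies out the result (Algorithm~1 and Theorem~5). Our Theorem~\ref{thm:extremal} replaces these steps, with the same parameters.

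For square matrices, \cite{DGW19} imports a construction of linear locally decodable codes and a structural property of such codes (Lemmas~6 and~7 there). It uses them to reduce row rigidity to global rigidity (Theorem~6), and then repeats the encoded matrix (Corollary~2). Our Theorem~\ref{thm:repeat} replaces these steps, over every field.

The reduction to global rigidity is a separate result of \cite{DGW19}, and we do not reprove it. Unlike our argument, it preserves the rank parameter. The main theorem does not need this, since its square part asserts row rigidity of the form $\frac mr\cdot\mathrm{polylog}(n)$ for \emph{some} $r$. In both proofs the loss in the square case is measured in $\log m$, and it becomes a loss in $\log n$ under the convention $m=\poly(n)$ of \cite{DGW19}. We state our bound for all $m$.

\section{Organization}

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:blocks} contains the two arguments, and Section~\ref{sec:linear} substitutes parameters to finish the proof of the main theorem. Section~\ref{sec:explicit} and the appendix concern only the removal of the oracle.

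\section{Setup and Preliminaries}\label{sec:prelim}

A matrix is \emph{$t$-sparse} if every row has at most $t$ nonzero entries. Bounds on sparsity, space and rank may be real numbers. We write $[A\ B]$ for two matrices placed side by side, and $\log$ for $\log_2$. The field $\F$ is arbitrary, except that in statements about algorithms it is finite and $\eps$ is a fixed rational.

\subsection{Linear Data Structures}

\begin{definition}[Linear data structure]
An \emph{$(s,T)$ linear data structure} for $M\in\F^{m\times n}$ is a factorization $M=QP$ in which $Q$ is $T$-sparse and has at most $s$ columns. We call $s$ the space and $T$ the query time.
\end{definition}

Here $Px$ is the content of the memory, and row $i$ of $Q$ answers query $i$. For any matrix $Q$ with $m$ rows, ``modulo $Q$'' refers to the quotient of $\F^m$ by the column space of $Q$. The rank of $M$ modulo $Q$ is
\begin{align*}
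\rk(M\mid Q):=\rk[Q\ M]-\rk(Q)\,.
\end{align*}
A matrix $P$ with $M=QP$ exists exactly when $\rk(M\mid Q)=0$, and in that case we identify the data structure with $Q$.

\subsection{Rigidity}

\begin{definition}[Row rigidity]
A matrix $A$ is \emph{$(r,t)$-row rigid} if there is no decomposition $A=S+L$ in which $S$ is $t$-sparse and $\rk(L)<r$. It is \emph{strongly $(r,t)$-row rigid} if $AU$ is $(r,t)$-row rigid for every invertible $U$.
\end{definition}

\section{Main Building Blocks}\label{sec:blocks}

\subsection{Partial Data Structures and Rigid Submatrices}

\begin{theorem}\label{thm:extremal}
Let $0<\eps<1$, and let $t\geq0$ and $k\geq1$ be integers. Suppose that $M\in\F^{m\times n}$ has no linear data structure with space less than $n/(1-\eps)$ and query time $kt+\eps^kn$. Then $M$ has a strongly $(\eps n',t)$-row rigid submatrix $M'\in\F^{m\times n'}$ with $n'>\max(t,\eps^kn)$. Moreover, $M'$ can be found in time $\poly(m,n,k,\log|\F|)$ with an $\mathbf{NP}$ oracle.
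\end{theorem}

\begin{proof}
Call a matrix $Q$ with $m$ rows \emph{$j$-good} if
\begin{align*}
Q\text{ is $jt$-sparse},\qquad
Q\text{ has at most }\sum_{0\leq i<j}\eps^in\text{ columns},\qquad
\rk(M\mid Q)\leq\eps^jn\,.
\end{align*}
The matrix with no columns is $0$-good. Choose a $j$-good $Q$ with $j\leq k$ as large as possible. Let $n'=\rk(M\mid Q)\leq\eps^jn$, and let $M'$ consist of $n'$ columns of $M$ that span all columns of $M$ modulo $Q$.

The matrix $[Q\ M']$ is a data structure for $M$ with space at most $\sum_{i\leq j}\eps^in<n/(1-\eps)$ and query time at most $kt+n'$. The hypothesis gives $n'>\eps^kn$, and therefore $j<k$.

Suppose that $M'U=S+L$, where $U$ is invertible, $S$ is $t$-sparse and $\rk(L)<\eps n'$. The columns of $Q$, $S$ and $L$ together span those of $M$, so
\begin{align*}
\rk(M\mid[Q\ S])\leq\rk(L)<\eps^{j+1}n\,.
\end{align*}
Since $S$ is $t$-sparse and has $n'\leq\eps^jn$ columns, $[Q\ S]$ is $(j+1)$-good. This contradicts the choice of $j$, so $M'$ is strongly $(\eps n',t)$-row rigid. In particular $M'$ is not itself $t$-sparse, so $n'>t$.

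Finally, a $j$-good matrix is a witness of polynomial size that can be checked by Gaussian elimination. An $\mathbf{NP}$ oracle therefore finds the largest $j$, and then finds $Q$ bit by bit. One more elimination gives $M'$.
\end{proof}

\subsection{Rectangular Rigidity to Square Rigidity}

For $A\in\F^{m\times w}$ and an integer $p\geq w$, let $A^{(p)}=[A\ \cdots\ A\ \,0]\in\F^{m\times p}$ consist of $\lfloor p/w\rfloor$ copies of $A$, padded with zero columns.

\begin{theorem}\label{thm:repeat}
Let $m\geq2$ and $\ell=\lceil\log m\rceil$. If $A\in\F^{m\times w}$ is $(R,t)$-row rigid, then $A^{(p)}$ is $\left(\frac R\ell,\frac{pt}{4w}\right)$-row rigid for every $p\geq w$.
\end{theorem}

\begin{proof}
There are $N=\lfloor p/w\rfloor\geq\frac p{2w}$ copies, so $\frac{pt}{4w}\leq\frac{Nt}2$. Suppose that $A^{(p)}=S+L$, where $S$ is $\frac{Nt}2$-sparse and $\rk(L)<R/\ell$. Restricting to the columns of copy $b$ gives $A=S_b+L_b$ with $\rk(L_b)<R/\ell$.

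Call copy $b$ \emph{heavy} for row $i$ if row $i$ of $S_b$ has more than $t$ nonzero entries. For each row, fewer than half of the copies are heavy. Draw $\ell$ copies uniformly and independently. The probability that all of them are heavy for some row is less than $m2^{-\ell}\leq1$, so we can fix a draw in which this happens for no row.

For each row $i$, take a drawn copy $b$ that is not heavy for $i$, and let the $i$th rows of $S'$ and $L'$ be those of $S_b$ and $L_b$. Then $A=S'+L'$ and $S'$ is $t$-sparse. The rows of $L'$ come from $\ell$ matrices of rank less than $R/\ell$, so $\rk(L')<R$. This contradicts the rigidity of $A$.
\end{proof}

\section{Data Structures and Rigidity}

\subsection{Linear Space}\label{sec:linear}

\begin{theorem}\label{thm:formal}
Fix $0<\eps<1$. Let $n\geq2$ and $T\geq1$, and suppose that $M\in\F^{m\times n}$ has no $\left(\frac n{1-\eps},T\right)$ linear data structure. Put
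\begin{align*}
k=\lfloor\log_{1/\eps}n\rfloor+1\,,\qquad t=T/k=\Theta(T/\log n)\,,\qquad \ell=\lceil\log m\rceil\,.
\end{align*}
Then $M$ has a strongly $(\eps n',t)$-row rigid submatrix $M'\in\F^{m\times n'}$ with $n'>t$, and the $m\times m$ matrix $M''=(M')^{(m)}$ is $\left(r,\frac{\eps t}{4\ell}\cdot\frac mr\right)$-row rigid for $r=\eps n'/\ell$. In particular:
\begin{enumerate}
\item (Poly-logarithmic query time) If $T=\log^cn$ with $c\geq1$, then $n'>t=\Omega(\log^{c-1}n)$.
\item (Polynomial query time) If $T=n^\delta$ with $\delta>0$, then $n'>t\geq n^\alpha$ for every constant $\alpha<\delta$ and all large $n$.
\item (Square matrices) If $T=\log^cn$ with $c>2$, and $m=\poly(n)$, then $M''$ is $\left(r,\Omega(\frac mr\log^{c-2}n)\right)$-row rigid, where $\Omega(\log^{c-2}n)\leq r\leq n/\log n$.
\end{enumerate}
Given $M$ and $T$, both matrices can be computed in time $\poly(m,\log|\F|)$ with an $\mathbf{NP}$ oracle. Hence they are in $\mathbf{P^{NP}}$ whenever $M$ is and $|\F|\leq2^{\poly(m)}$.
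\end{theorem}

\begin{proof}
Storing all the answers is an $(m,1)$ data structure, so $m>n$. Since $\eps^kn<1$, a data structure with query time $k\lfloor t\rfloor+\eps^kn$ makes at most $k\lfloor t\rfloor\leq T$ probes. So Theorem~\ref{thm:extremal} applies with parameters $\lfloor t\rfloor$ and $k$, and gives both $M'$ and the algorithm. Being $\lfloor t\rfloor$-sparse is the same as being $t$-sparse, and $n'>\lfloor t\rfloor$ implies $n'>t$.

Now apply Theorem~\ref{thm:repeat} to $M'$ with $R=\eps n'$ and $p=m$. It shows that $M''$ is row rigid for rank $r=\eps n'/\ell$ and sparsity $\frac{mt}{4n'}=\frac{\eps t}{4\ell}\cdot\frac mr$. The three items follow by substituting for $T$ and using $t<n'\leq n<m$.
\end{proof}

Theorem~\ref{thm:informal} is item~1 with $d=\eps t$, and Theorem~\ref{thm:informalsquare} is item~3. This completes the proof of the main theorem.

\subsection{Linear Space Without an Oracle}\label{sec:explicit}

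In Theorem~\ref{thm:extremal}, the oracle serves only to find columns that span $M$ modulo $Q$. It is enough to span half of the missing dimensions, and a fixed list of candidates can do this without knowing $Q$. Such a list is a \emph{lossy rank condenser} in the sense of Forbes and Guruswami \cite{FG15}; see \cite{CDG26} for constructions over all finite fields. Appendix~\ref{apx} proves the version we need.

\begin{lemma}\label{lem:condenser}
Let $\F$ be finite and $1\leq w\leq n$. In time $\poly(n,\log|\F|)$ one can construct a family $\cG_w\subseteq\F^{n\times w}$ of at most $2n^6$ matrices with the following property. For every linear map $B$ on $\F^n$ of rank $\rho\leq w$, some $G\in\cG_w$ has $\rk(BG)\geq\rho/2$.
\end{lemma}

Adding rows preserves row rigidity, so we can stack all the candidates in one matrix. A similar stacking, of column blocks, appears in \cite{NR20}.

\begin{theorem}\label{thm:explicit}
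Let $\F$ be finite and fix $0<\eps\leq1/4$. Let $n\geq2$ and $T\geq1$, and suppose that $M\in\F^{m\times n}$ has no $((1+4\eps)n,T)$ linear data structure. Put $\ell=\lceil\log m\rceil$. From $M$ one can compute, in deterministic time $\poly(m,\log|\F|)$:
\begin{enumerate}
\item matrices $A_0,\dots,A_{k-1}$, where $k=O(\log n)$ and $A_j$ has $w_j\geq1$ columns, such that $A_j$ is $(\eps w_j,T/k)$-row rigid for some $j$;
\item a single $p\times p$ matrix, with $p\leq m\cdot\poly(n)$, that is $\left(r,\frac{\eps T}{4k\ell}\cdot\frac pr\right)$-row rigid for some $r$ with $\frac{\eps T}{k\ell}<r\leq\frac n\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $w_0=n$, $w_1=\lfloor\eps n\rfloor$, and $w_{j+1}=\lfloor3w_j/4\rfloor$ for $j\geq1$. These numbers sum to at most $(1+4\eps)n$. Let $k$ be the first index with $w_k=0$, and put $t=T/k$. Let $A_0=M$. For $1\leq j<k$, let $A_j$ be the vertical stack of the matrices $MG$ over all $G\in\cG_{w_j}$.

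Now call $Q$ \emph{$j$-good} if it is $jt$-sparse, has at most $\sum_{i<j}w_i$ columns, and satisfies $\rk(M\mid Q)\leq w_j$. The matrix with no columns is $0$-good, and by hypothesis no matrix is $k$-good. Choose a $j$-good $Q$ with $j<k$ as large as possible. We find a $G$ such that $MG$ is a block of rows of $A_j$ and is $(\eps w_j,t)$-row rigid.

If $j=0$, take $G=I$. Indeed, if $M=S+L$ with $S$ $t$-sparse and $\rk(L)<\eps n$, then $S$ would be $1$-good. If $j\geq1$, apply Lemma~\ref{lem:condenser} to the map sending $x$ to $Mx$ modulo $Q$, whose rank is at most $w_j$. This gives $G\in\cG_{w_j}$ with $\rk(M\mid[Q\ MG])\leq w_j/2$. If $MG=S+L$ with $S$ $t$-sparse and $\rk(L)<\eps w_j$, then
\begin{align*}
\rk(M\mid[Q\ S])\leq\rk(M\mid[Q\ MG])+\rk(L)\leq3w_j/4\,.
\end{align*}
The left side is an integer, so $[Q\ S]$ would be $(j+1)$-good. This proves item~1, and also shows that $w_j>t$.

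For item~2, let $p$ be the total number of rows of $A_0,\dots,A_{k-1}$. As before, $p\geq m>n$. Stack $A_0^{(p)},\dots,A_{k-1}^{(p)}$ vertically. The result is a $p\times p$ matrix that contains the $m$ rows of $(MG)^{(p)}$. Theorem~\ref{thm:repeat}, applied to $MG$, gives the claimed rigidity for $r=\eps w_j/\ell$.
\end{proof}

\appendix
\section{Proof of the Rank Condenser Lemma}\label{apx}

Lemma~\ref{lem:condenser} is used only in Section~\ref{sec:explicit}, and it combines known arguments. The matrices $V_a$ below and their analysis are due to Gabizon and Raz \cite{GR08}. To pass to a small field we use the Schwartz--Zippel lemma with multiplicities \cite[Lemma~8]{DKSS13}: if $f\in\F[y_1,\dots,y_e]$ is nonzero of degree at most $\rho$ and $H\subseteq\F$ is finite, then the orders of vanishing of $f$ at the points of $H^e$ sum to at most $\rho|H|^{e-1}$. This way of specializing a matrix also appears in \cite[Lemma~3.1]{Pan26}.

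\begin{proof}[Proof of Lemma~\ref{lem:condenser}]
Let $\K$ be the smallest extension of $\F$ with at least $n^3$ elements, and let $\beta_1,\dots,\beta_e$ be a basis of $\K$ over $\F$. Then $2^e\leq2n^3$. Either $\K=\F$, or $|\K|<n^6$ and $\K$ can be found by exhaustive search. Fix $E\subseteq\K$ of size $n^3$. For $a\in E$, write
\begin{align*}
V_a:=\left(a^{ij}\right)_{0\leq i<n,\ 1\leq j\leq w}=\sum_{u=1}^e\beta_uG_{a,u}\,,\qquad G_{a,u}\in\F^{n\times w}\,.
\end{align*}
The family $\cG_w$ consists of the matrices $\sum_uc_uG_{a,u}$ with $a\in E$ and $c\in\{0,1\}^e$.

Let $B$ have rank $\rho$, where we may assume $1\leq\rho\leq w$. In a suitable basis of its image, $B$ is a $\rho\times n$ matrix whose rows are the coefficient vectors of polynomials $g_1,\dots,g_\rho$ with degrees $d_1<\dots<d_\rho<n$. The first $\rho$ columns of $BV_a$ form the matrix $(g_h(a^j))_{h,j\leq\rho}$. View its determinant as a polynomial in $a$. The term of a permutation $\sigma$ has degree $\sum_hd_h\sigma(h)<n^3$, and by the rearrangement inequality only the identity attains the maximum. So the determinant is a nonzero polynomial, and we can fix $a\in E$ that is not a root.

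Let $C(y)$ consist of the first $\rho$ columns of $B\sum_uy_uG_{a,u}$. The polynomial $f=\det C(y)$ has degree at most $\rho$, and it is nonzero because $f(\beta_1,\dots,\beta_e)\neq0$. By the lemma of \cite{DKSS13} with $H=\{0,1\}$, it vanishes to order at most $\rho/2$ at some $c\in\{0,1\}^e$. If $C(c)$ has rank $\rho-z$, then after row operations over $\F$, there are $z$ rows of $C(y)$ that vanish at $c$. So $f$ vanishes there to order at least $z$, which gives $z\leq\rho/2$. Hence $G=\sum_uc_uG_{a,u}$ satisfies $\rk(BG)\geq\rho/2$.
\end{proof}

\end{document}
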